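# A converse of Hartshorne's connectedness theorem for projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract:** A projective scheme whose homogeneous coordinate ring has depth at least two is connected. We prove the converse, up to radical, for every smooth connected projective variety of dimension at least two and codimension at least four. In positive characteristic we prove it for every normal variety of dimension at least two and codimension at least three. Section 1 contains results on modules supported on a cone over a curve. In section 2 these are used to remove the Hartshorne–Rao module of the variety by adding one embedded curve.

*2020 MSC: 13D45, 13C15, 14M05. Key words: Local cohomology, depth, connectedness, multiple structures.*

## 0. Introduction and Motivation

The homogeneous coordinate ring of a projective variety can often be improved by allowing nilpotents. Let $k$ be an algebraically closed field, $S=k[x_0,\dots,x_n]$, $\mathfrak m=(x_0,\dots,x_n)$, and let $V\subseteq\mathbb P^n$ be a closed subset with radical ideal $I$. By a *thickening* of $V$ we mean a homogeneous ideal $K$ with $\sqrt K=I$. If $\operatorname{depth}S/K\ge2$ for some thickening, then $V$ is connected and of positive dimension, by Hartshorne's theorem [6]. The converse is the following question:

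$$\text{Does every connected } V\text{ of positive dimension have a thickening } K\text{ with }\operatorname{depth}S/K\ge 2\,?\tag{$*$}$$

For saturated $K$ the obstruction is the Hartshorne–Rao module $H^1_{\mathfrak m}(S/K)$. It is non-zero for $K=I$ as soon as $V$ is not linearly normal.

The question has a homological form. By the second vanishing theorem ([7], [14], [15]), $V$ is connected of positive dimension if and only if the cohomological dimension $\operatorname{cd}(S,I)$ is at most $n-1$. So $(*)$ asks whether this bound is always explained by a thickening of projective dimension at most $n-1$. For curves, $(*)$ asks whether $V$ is set-theoretically Cohen–Macaulay in the sense of Singh and Walther [16] (see also [3]).

The answer is positive for unions of coordinate subspaces (see [12]) and for set-theoretic complete intersections; in positive characteristic the latter include the curves studied in [5]. For depth three there are further obstructions. Singh and Walther found them for the product of an elliptic curve and a line, and Varbaro [17] and Dao and Takagi [2] explained them in general. We know of no earlier result that answers $(*)$ for all smooth varieties of a given dimension $d\geq 2$ and large codimension.

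Our main result (theorem 2.3) gives a positive answer for every irreducible $V$ of dimension at least two that is nonsingular in codimension one and satisfies one of the following conditions, where $c=\operatorname{codim}V$:

(i) $c\ge4$ and $V$ is nonsingular in codimension two;

(ii) $c\ge3$ and $\operatorname{char}k>0$;

(iii) $c\ge3$ and $V$ lies in a hyperplane;

(iv) $c\ge3$ and a general linear curve section of $V$ has a point that lies on no trisecant of this section.

Here a trisecant is a line meeting the curve in a scheme of length at least three. The thickening can be taken inside any symbolic power $I^{(h)}$, and equal to $I^{(h)}$ outside one curve. In particular $(*)$ holds for all smooth connected varieties of dimension at least two and codimension at least four. We do not settle $(*)$ in full: curves, reducible sets, codimension two, worse singularities and the remaining varieties of codimension three are not covered.

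The proof uses the cone over a curve $C\subseteq V$ whose vertex lies on $C$. Modules extended from the base of this cone gain one in depth (lemma 1.4). Along $C$ we then build ideals with about $l^{d-1}$ independent generators, where $d=\dim V$ (lemma 1.5), while only about $l^{d-2}$ are needed to cancel the Hartshorne–Rao module (proposition 2.1).

We would like to point out that defining a multiple structure as the kernel of a surjection onto a sheaf on a curve goes back to Ferrand [4], and that powers of the equation of a curve on a cone were used in [5]. Gaining room by adding one variable, as in corollary 2.4, was done for liaison by Migliore and Nagel [13].

## 1. Preliminaries

All modules are finitely generated and graded, and homomorphisms preserve degrees. For a module $M$ over a positively graded polynomial ring we write $\Gamma(M)$ for its ideal transform with respect to the irrelevant ideal. We write $U^{\rm sat}$ for the saturation of a submodule $U\subseteq M$. If all associated primes of $M$ have dimension at least two, then $\Gamma(M)$ is finitely generated of depth at least two, and $\Gamma(M)/M$ is the first local cohomology module of $M$ and has finite length (see [1]).

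**1.1 Lemma**

Let $R$ be a positively graded polynomial ring over $k$, $\mathfrak p$ a homogeneous prime with $\dim R/\mathfrak p=2$, and $\mathfrak b$ a homogeneous $\mathfrak p$-primary ideal. For large $a$ the image of $\Gamma(R/\mathfrak p^a)\to\Gamma(R/\mathfrak b)$ is $R/\mathfrak b$.

Proof: Let $\mathfrak n$ be the irrelevant ideal and $n=\dim R$. The completion of $R/\mathfrak p$ is a domain of dimension two with algebraically closed residue field. The second vanishing theorem [10, 2.9] therefore gives $H^{n-1}_{\mathfrak p}(R)=0$. So $\operatorname{Ext}^{n-1}_R(R/\mathfrak b,R)\to\operatorname{Ext}^{n-1}_R(R/\mathfrak p^a,R)$ is zero for large $a$. By local duality $H^1_{\mathfrak n}(R/\mathfrak p^a)\to H^1_{\mathfrak n}(R/\mathfrak b)$ is zero.

**1.2 Lemma**

Let $Y$ be a module with exactly one associated prime over a positively graded polynomial ring $R$. Let $\mathfrak t$ be generated by forms $\tau_1,\dots,\tau_r$ of the same positive degree. Assume $\operatorname{Supp}Y/\mathfrak tY=V(\mathfrak p)$ for a prime $\mathfrak p$ of dimension two. Assume also that, at every point of $V(\mathfrak p)$ except the irrelevant ideal, $Y$ is Cohen–Macaulay and $\tau_1,\dots,\tau_r$ is $Y$-regular. Put $Y_l=(\mathfrak t^lY)^{\rm sat}$. Then $Y_l=Y\cap\mathfrak t^lY_{\mathfrak p}$ for all $l$, and $Y_{l+1}=\mathfrak tY_l$ for large $l$.

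Proof: On the punctured spectrum the associated graded module of $Y$ is $(Y/\mathfrak tY)[T_1,\dots,T_r]$, and $Y/\mathfrak tY$ is Cohen–Macaulay there. This gives the first statement and an embedding
$$\bigoplus_l Y_l/Y_{l+1}\subseteq\Gamma(Y/\mathfrak tY)[T_1,\dots,T_r].$$
So the left side is finitely generated over $R[T_1,\dots,T_r]$, and $Y_{l+1}=\mathfrak tY_l+Y_{l+2}$ for large $l$. Iterating, we get $Y_{l+1}=\mathfrak tY_l+Y_j$ for all $j>l$. By Krull's theorem $\bigcap_jY_j=0$, so in any fixed degree $Y_j$ vanishes for large $j$.

**1.3 Setting**

Let $V\subseteq\mathbb P^n$ be an irreducible variety with ideal $I$ and dimension $d\ge2$. Assume $n-d\ge3$ and put $r=d-1$. Let $P=(1:0:\dots:0)$ be a smooth point of $V$. For $\delta\geq 1$ and a form $u\in k[x_0,\dots,x_{n-1}]$ of degree $\delta$ we set
$$y=x_n^\delta-u,\qquad R=k[x_1,\dots,x_{n-1},y].$$
Then $S$ is free of rank $\delta$ over $R[x_0]=k[x_0,\dots,x_{n-1},x_n^\delta]$. Our first assumption is:

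(A) $x_1,\dots,x_{n-1}$ generate the ideal sheaf of $P$ in $V$, and $y|_V$ vanishes at $P$ to order at least $\delta$.

Let $\tilde V$ be the blow-up of $V$ at $P$, with exceptional divisor $E$, and let $\mathcal M=\mathcal O(1)(-E)$. By (A), forms of degree $i$ in $R$ give sections of $\mathcal M^i$, and we obtain a morphism $\pi:\tilde V\to\operatorname{Proj}R$. Its image $V_0$ has the ideal $I_0=I\cap R$. It lies in the open set where some $x_i$ is non-zero. On this set $\operatorname{Proj}R$ is smooth and $\mathcal O(1)$ is invertible, and we have $\pi^*\mathcal O(1)=\mathcal M$.

Let $C$ be a smooth connected curve through $P$, contained in the smooth locus of $V$, with ideal $\mathfrak c\subseteq S$. We identify $C$ with its strict transform and assume:

(B) Every scheme-theoretic fibre of $\pi$ that meets $C$ is a reduced point.

(C) There are forms $\tau_1,\dots,\tau_r\in R$ of the same degree $t\geq 1$ whose common zero set in $\tilde V$ is $C$.

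(D) The radical of $(\mathfrak c\cap R[x_0])S$ is $\mathfrak c$.

Put $W=\pi(C)$, $\mathfrak p=\mathfrak c\cap R$ and $\mathfrak t=(\tau_1,\dots,\tau_r)R$. By (B), $\pi$ is a closed immersion over a neighbourhood of $W$. Hence $C\cong W$, and $V_0$ is smooth along $W$. By (C),
$$\sqrt{I_0+\mathfrak t}=\mathfrak p,\qquad\sqrt{I+\mathfrak tS}=\mathfrak c .$$
Finally we fix $h\ge1$ and put $\mathfrak q=I^{(h)}$ and $\mathfrak q_0=I_0^{(h)}$. Then $\mathfrak q_0\subseteq\mathfrak q$.

**1.4 Lemma**

In the setting of 1.3, let $G$ be an $R$-module with $\operatorname{Ass}G\subseteq\{\mathfrak p\}$, and let $j\ge1$. Then $\operatorname{depth}G\otimes_RS\ge2$. Moreover there is a submodule $M\subseteq\mathfrak c^j(G\otimes_RS)$ of depth at least three such that $(G\otimes_RS)/M$ is killed by a power of $\mathfrak c$.

Proof: Since $S$ is finite and free over $R[x_0]$ and (D) holds, we may replace $S$ by $R[x_0]$ and $\mathfrak c$ by $\mathfrak c'=\mathfrak c\cap R[x_0]$. The first statement is then clear.

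We have $\mathcal O_C(1)=\mathcal O_W(1)(P)$. Let $s$ be the canonical section of $\mathcal O_W(P)$. Let $\xi\in H^0(\mathcal O_W(1)(P))$ be the restriction of $x_0$; it does not vanish at $P$. Put $w=sx_0-\xi$. The set $V(\mathfrak c')$ is the union of the $x_0$-axis and the zero set of $w$ on the part of $V(\mathfrak pR[x_0])$ outside this axis.

Choose $a$ with $\mathfrak p^aG=0$, and put $R'=R/(\mathfrak p^a)^{\rm sat}$ and $W'=\operatorname{Proj}R'$. As $W$ is a curve, $\mathcal O_W(P)$ extends to a line bundle $\mathcal L$ on $W'$. The coefficients of $w^m$ lie in the spaces $H^0(W,\mathcal L^m(i))$, $0\le i\le m$. The kernel of $\mathcal O_{W'}\to\mathcal O_W$ is filtered by finitely many vector bundles on $W$. So for large $m$ the twists of this kernel by $\mathcal L^m(i)$ have no $H^1$, for all $i\ge0$. Thus $w^m$ lifts to a polynomial
$$g=\sum_{i=0}^m g_ix_0^{m-i},\qquad g_i\in H^0(W',\mathcal L^m(i)).$$

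Let $\mathcal G$ be the sheaf of $G$ on $W'$, and put
$$D_l=\bigoplus_{i\in\mathbb Z}H^0(W',\mathcal G\otimes\mathcal L^{-ml}(i)).$$
The sheaf $\mathcal G$ is filtered by vector bundles on $W$. Hence $D_l$ is a finitely generated $R$-module of depth at least two, and its initial degree $i_l$ tends to infinity with $l$. Also $G\subseteq D_0$, with equality in large degrees.

The leading coefficient of $g$ is a unit at the generic point of $W$, so multiplication by $g^l$ embeds $D_l[x_0]$ in $D_0[x_0]$. Its image $M_l$ has depth at least three. All coefficients of elements of $M_l$ lie in degrees at least $i_l$, so $M_l\subseteq G[x_0]$ for large $l$. The quotient is supported on $V(\mathfrak c')$, because $g$ is invertible where $w$ is.

It remains to show $M_l\subseteq\mathfrak c'^{\,j}G[x_0]$ for large $l$. Put $D'=\bigoplus_iH^0(W',\mathcal L^{-m}(i))$. By the same degree argument we may take $m$ so large that $\mathfrak d=gD'[x_0]$ is an ideal of $R'[x_0]$. Its elements vanish on $V(\mathfrak c')$, so $\mathfrak d\subseteq\mathfrak c'R'[x_0]$. The multiplication map $D'^{\otimes j}\otimes G\to D_j$ is surjective on sheaves, hence in large degrees. For large $l$ we conclude
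$$M_l\subseteq g^j(D_j)_{\ge i_l}[x_0]\subseteq\mathfrak d^jG[x_0].$$

**1.5 Lemma**

In the setting of 1.3, let $\mathfrak b$ be a homogeneous $\mathfrak p$-primary ideal and $\kappa\ge1$ an integer. For all large $l$ the following holds. Let $t_1,\dots,t_m$ be integers with $m\le\kappa l^{r-1}$ and $|t_i-lt|\le\kappa$. Then there are a homogeneous $\mathfrak p$-primary ideal $\mathfrak a\supseteq\mathfrak t^{l-\kappa}$ and a homomorphism
$$\psi:\mathfrak a\to\bigoplus_{i=1}^m(R/\mathfrak b)(-t_i)$$
whose restriction to $\mathfrak a\cap\mathfrak q_0$ is surjective.

Proof: The conormal bundle of $V_0$ has rank $n-1-d\ge2$ along the curve $W$. So a general form $f\in I_0$ of large degree $e\equiv1\pmod t$ gives a section of this bundle that vanishes nowhere on $W$. Put $\mathfrak r=\mathfrak t+I_0$. At each closed point of $V(\mathfrak p)$ other than the origin, $\mathfrak r$ is then generated by a regular sequence
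$$\tau_1,\dots,\tau_r,\ f,\ f_2,\dots,f_{n-1-d},\tag{1}$$
and $R/\mathfrak r$ is Cohen–Macaulay. By lemma 1.1 we can choose $a$ such that $\mathfrak r^a\subseteq\mathfrak b$ and $\Gamma(R/\mathfrak r^a)\to\Gamma(R/\mathfrak b)$ has image $R/\mathfrak b$.

Put $D=h+(a+2\kappa+1)(e+t)$. Consider the vectors $(\alpha_2,\dots,\alpha_r,\beta')$ of positive multiples of $D$ with
$$t(\alpha_2+\dots+\alpha_r)+e(\beta'+t)\le lt-\kappa .$$
Their number grows like a positive multiple of $l^r$. So for large $l$ we can assign distinct vectors to the indices $i=1,\dots,m$. For the index $i$, choose $\beta\in[\beta',\beta'+t)$ with $\beta\equiv t_i\pmod t$. Then choose $\alpha_1\ge0$ such that
$$\mu_i=\tau_1^{\alpha_1}\cdots\tau_r^{\alpha_r}f^\beta$$
has degree $t_i$. Since $\beta\ge D$, we have $\mu_i\in\mathfrak q_0$ and $\alpha_1+\dots+\alpha_r+a\le l-\kappa$.

Let $L=a+lt+\kappa$ and
$$\mathfrak a_0=\mathfrak t^{l-\kappa}+(\mu_1,\dots,\mu_m)+\mathfrak r^L,\qquad
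\mathfrak a_1=\mathfrak t^{l-\kappa}+\mathfrak r^a(\mu_1,\dots,\mu_m)+\mathfrak r^L .$$
Locally these are monomial ideals in the regular sequence (1). Such a sequence defines a flat map from a polynomial ring, so we may compute with monomials in independent variables.

Let $\omega$ be a monomial with fewer than $a$ factors. Then $\omega\mu_i$ lies neither in $\mathfrak t^{l-\kappa}$ nor in $\mathfrak r^L$. Suppose $\mu_j$ divides $\omega\mu_i$. Then $\omega'\mu_i=\omega''\mu_j$ for monomials $\omega',\omega''$ in the $\tau$'s and $f$, with $\deg\omega'<a(e+t)$ and hence $\deg\omega''<a(e+t)+2\kappa$. So corresponding exponents of $\mu_i$ and $\mu_j$ differ by less than $D-t$, which forces $i=j$.

Thus the surjection
$$\bigoplus_i(R/\mathfrak r^a)(-t_i)\to\mathfrak a_0/\mathfrak a_1$$
given by the $\mu_i$ is an isomorphism on the punctured spectrum. There $R/\mathfrak a_0$ is locally filtered by copies of $R/\mathfrak r$, so $\mathfrak a=\mathfrak a_0^{\rm sat}$ is $\mathfrak p$-primary. Let $\psi$ be the composition
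$$\mathfrak a\to\Gamma(\mathfrak a_0/\mathfrak a_1)=\bigoplus_i\Gamma(R/\mathfrak r^a)(-t_i)\to\bigoplus_i\Gamma(R/\mathfrak b)(-t_i).$$
By the choice of $a$ its image lies in $\bigoplus_i(R/\mathfrak b)(-t_i)$, and it maps $\mu_i$ to the $i$-th basis vector.

## 2. Results

In this section we first construct the thickening in the setting of 1.3. Then we show that this setting can be reached under each of the conditions (i)–(iv) of the introduction.

**2.1 Proposition**

In the setting of 1.3 there is a homogeneous ideal $K\subseteq I^{(h)}$ such that $I^{(h)}/K$ is killed by a power of $\mathfrak c$ and $\operatorname{depth}S/K\ge2$.

Proof: Put $A=S/\mathfrak q$ and $B=\Gamma(A)$. For a homogeneous $\mathfrak p$-primary ideal $\mathfrak b\subseteq R$ put $N(\mathfrak b)=\mathfrak q\cap\mathfrak bS$. By lemma 1.4, $\operatorname{depth}S/\mathfrak bS\ge2$, so $\operatorname{depth}\mathfrak bS\ge3$. The exact sequence $0\to N(\mathfrak b)\to\mathfrak bS\to\mathfrak bA\to0$ gives
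$$H^2_{\mathfrak m}(N(\mathfrak b))\cong H^1_{\mathfrak m}(\mathfrak bA)=\Gamma(\mathfrak bA)/\mathfrak bA .\tag{2}$$
This module has finite length, and the isomorphism is compatible with inclusions of ideals $\mathfrak b$.

*Step 1: a uniform bound.* Put $\mathfrak b_l=(\mathfrak q_0+\mathfrak t^l)^{\rm sat}$ and $B_l=(\mathfrak t^lB)^{\rm sat}$. Since $V_0$ is smooth along $W$ and $V$ is smooth along $C$, lemma 1.2 applies to $R/\mathfrak q_0$ and to $B$. In particular $\mathfrak b_l$ is $\mathfrak p$-primary for $l\geq 1$. Moreover a power of $\mathfrak t$ kills $B/A$. Hence there is $\gamma\ge1$ such that
$$\mathfrak b_{l+\gamma}\subseteq\mathfrak q_0+\mathfrak t^l,\qquad B_{l+\gamma}\subseteq\mathfrak t^lA\qquad\text{for all }l\geq 0.\tag{3}$$
By localizing at $\mathfrak c$ we see that $\mathfrak b_lA\subseteq B_l$. Therefore
$$\Gamma(\mathfrak b_{l+\gamma}A)\subseteq B_{l+\gamma}\subseteq\mathfrak b_lA .$$
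By (2), the map $H^2_{\mathfrak m}(N(\mathfrak b_{l+\gamma}))\to H^2_{\mathfrak m}(N(\mathfrak b_l))$ is zero. So for $Q_l=N(\mathfrak b_l)/N(\mathfrak b_{l+\gamma})$ the map $H^2_{\mathfrak m}(N(\mathfrak b_l))\to H^2_{\mathfrak m}(Q_l)$ is injective.

*Step 2: modules $F_l$ with few generators.* Put $G_l=\mathfrak b_l/\mathfrak b_{l+\gamma}$. It is killed by $\mathfrak b_\gamma$, and $\operatorname{Ass}G_l\subseteq\{\mathfrak p\}$. We have $Q_l\subseteq G_l\otimes_RS$. The quotient is killed by $\mathfrak q+\mathfrak b_\gamma S$, hence by a power of $\mathfrak c$. The saturation $Q_l^{\rm sat}$ in $G_l\otimes_RS$ has depth at least two, and $H^2_{\mathfrak m}(Q_l)=H^2_{\mathfrak m}(Q_l^{\rm sat})$.

Let $T_i$ act as $\tau_i$, raising the index $l$ by one. By lemma 1.2, $\bigoplus_lG_l\otimes_RS$ is finitely generated over $S[T_1,\dots,T_r]$. Hence so is its submodule $\bigoplus_lQ_l^{\rm sat}$. Consequently there is an integer $\kappa\ge\gamma$ such that, for all $l\geq 1$, the $S$-module $Q_l^{\rm sat}$ is generated by at most $\kappa l^{r-1}$ elements whose degrees differ from $lt$ by at most $\kappa$.

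By lemma 1.4 there is a submodule $M\subseteq Q_l$ of depth at least three such that $F_l=Q_l^{\rm sat}/M$ is killed by a power of $\mathfrak c$. Then $\operatorname{depth}F_l\ge2$, and $H^2_{\mathfrak m}(Q_l^{\rm sat})\to H^2_{\mathfrak m}(F_l)$ is injective. By step 1, the natural map $N(\mathfrak b_l)\to F_l$ is injective on $H^2_{\mathfrak m}$.

*Step 3: a surjection.* Fix a large $l$ and write $F=F_l$. Apply lemma 1.5 to $\mathfrak b_\gamma$, $\kappa$ and the degrees $t_i$ of the generators of $F$ found in step 2. We obtain $\mathfrak a$ and $\psi$. Put $\mathfrak b=\mathfrak a\cap\mathfrak b_l$ and $N=N(\mathfrak b)$.

By (3) we have $\mathfrak q_0\subseteq\mathfrak b_l\subseteq\mathfrak q_0+\mathfrak a$, so $\mathfrak b_l=\mathfrak q_0+\mathfrak b$ and $\mathfrak bA=\mathfrak b_lA$. By (2), the inclusion $N\subseteq N(\mathfrak b_l)$ induces an isomorphism on $H^2_{\mathfrak m}$. Thus we get a map $\theta_1:N\to F$ that is injective on $H^2_{\mathfrak m}$.

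On the other hand $\mathfrak a\cap\mathfrak q_0\subseteq N\subseteq\mathfrak aS$, and $F$ is killed by $\mathfrak b_\gamma$. So $\psi\otimes S$ yields a surjection
$$\theta_2:N\to\bigoplus_i(S/\mathfrak b_\gamma S)(-t_i)\to F .$$
The vector spaces $H^2_{\mathfrak m}(N)$ and $F/\mathfrak mF$ are finite-dimensional. Hence for general $\lambda\in k$ the map $\theta=\theta_1+\lambda\theta_2$ is both surjective and injective on $H^2_{\mathfrak m}$.

*Step 4: removing the cone.* By the Artin–Rees lemma there is $i$ with $N\cap\mathfrak c^i\subseteq\ker\theta$. We extend $\theta$ to $N+\mathfrak c^i$ by letting it vanish on $\mathfrak c^i$. Applying the Artin–Rees lemma to $\mathfrak q/N\subseteq S/\mathfrak bS$, we find $j$ with
$$\mathfrak q\cap(\mathfrak bS+\mathfrak c^j)\subseteq N+\mathfrak c^i\qquad\text{and}\qquad\mathfrak c^j\subseteq\mathfrak q+\mathfrak bS .$$
Lemma 1.4 for $G=R/\mathfrak b$ gives an ideal $J$ with $\mathfrak bS\subseteq J\subseteq\mathfrak bS+\mathfrak c^j$ and $\sqrt J=\mathfrak c$, such that $J/\mathfrak bS$ has depth at least three. In particular $\operatorname{depth}S/J\geq 2$.

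Put $N'=\mathfrak q\cap J$. Since $J\subseteq\mathfrak q+\mathfrak bS$, we have $N'/N\cong J/\mathfrak bS$. So $H^2_{\mathfrak m}(N)\to H^2_{\mathfrak m}(N')$ is surjective. As $N\subseteq N'\subseteq N+\mathfrak c^i$, the map $\theta$ is defined on $N'$, where it is again surjective and injective on $H^2_{\mathfrak m}$.

Let $K$ be the kernel of $\theta:N'\to F$. The ideal $N'$ is saturated, so $H^1_{\mathfrak m}(N')=0$. Since $\operatorname{depth}F\ge2$, the long exact sequence gives $H^1_{\mathfrak m}(K)=H^2_{\mathfrak m}(K)=0$, that is, $\operatorname{depth}S/K\ge2$. Finally, $\mathfrak q/N'\subseteq S/J$ and $N'/K=F$ are both killed by a power of $\mathfrak c$.

**2.2 Lemma**

Let $V\subseteq\mathbb P^n$ be an irreducible variety of dimension $d\ge2$ and codimension $c$, nonsingular in codimension one, and not contained in a linear space of dimension $d+1$. Under each of the conditions (i)–(iv) of the introduction there are coordinates and data as in 1.3.

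Proof: By (ii) we may assume $\operatorname{char}k=0$ in case (i). Let $\Lambda$ be a general linear space such that $X=V\cap\Lambda$ is a surface in case (i) and a curve in the other cases. By Bertini's theorem $X$ is smooth, connected and contained in the smooth locus of $V$. It spans a linear space of dimension at least $\dim X+2$.

We will choose $P\in X$ and a point $o\in\Lambda$ that lies on no secant or tangent line of $X$. A general $o$ has this property, since $\dim\Lambda>2\dim X+1$. We take coordinates with $P=(1:0:\dots:0)$ and $o=(0:\dots:0:1)$. Then the first half of (A) holds, and the equations of $\Lambda$ are linear forms in $x_1,\dots,x_{n-1}$. Their zero scheme in $\tilde V$ is the blow-up $\tilde X$ of $X$ at $P$. So a fibre of $\pi$ that meets $\tilde X$ is a fibre of $\pi|_{\tilde X}$.

*Case (iv).* Let $P$ be a point on no trisecant of $C=X$, and take $\delta=1$, $y=x_n$. Then $\pi|_C$ is the projection from $P$, which is a closed embedding. This gives (B). The equations of $\Lambda$ give (C), and (D) is trivial.

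For the other cases we need a remark on the choice of $y$. Projection from $o$ is a finite map $V\to\bar V\subseteq\mathbb P^{n-1}$. It is an isomorphism over a neighbourhood of the image of $X$, because its fibres over this image are reduced points. Let $V^*$ be the blow-up of $\bar V$ at the image of $P$. Let $\rho$ denote the maps from $V^*$ and from $\tilde X$ to $\mathbb P^{n-2}$ given by $x_1,\dots,x_{n-1}$. Suppose that
$$\rho_*\mathcal O_{V^*}\to\rho_*\mathcal O_{\tilde X}\quad\text{is surjective.}\tag{4}$$
Then for large $\delta$ every section of $\mathcal M^\delta$ on $\tilde X$ lifts to $V^*$, by Serre vanishing. For large $\delta$, sections on $V^*$ are given by forms in $x_0,\dots,x_{n-1}$ that vanish to order $\delta$ on $\bar V$ at the image of $P$. Hence *every section of $\mathcal M^\delta$ on $\tilde X$ is the restriction of some $y=x_n^\delta-u$ satisfying* (A). Note also that (D) holds if $\delta$ is a power of $\operatorname{char}k$, or if $C\subseteq\{x_n=0\}$.

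*Cases (ii) and (iii).* Let $C=X$, and choose first $o$ and then $P$ generally. In case (iii) let $x_n$ be the equation of a hyperplane containing $V$. In case (ii) let $\delta$ be a large power of the characteristic. The image of $C$ in $\bar V$ is a smooth curve that is not planar. A general secant of such a curve is not a trisecant [9, IV.3.8 and IV.3.9]. So $\rho|_C$ is birational onto its image.

The fibres of $\rho:V^*\to\mathbb P^{n-2}$ over $\rho(C)$ lie in $C$ and are finite, which gives (4). A general section $y$ of $\mathcal M^\delta$ on $C$ separates the finitely many pairs of points and tangent vectors that $\rho$ does not separate. So $\pi|_C$ is a closed embedding, and (B) holds. The equations of $\Lambda$ give (C), and (D) holds by the remark.

*Case (i).* Choose $P\in X$ generally. By the result on secants just quoted, the projection $\tilde X\to\mathbb P^{c+1}$ from $P$ is birational onto its image. It contracts exactly the strict transforms of the finitely many lines of $X$ through $P$. A line through a general point has non-negative self-intersection in characteristic zero, and so self-intersection zero by the Hodge index theorem. The contracted curves are therefore disjoint $(-1)$-curves. Blowing them down gives a smooth surface $Y$ and a finite map $\nu:Y\to\mathbb P^{c+1}$.

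The fibres of the projection are closed subschemes of lines. Hence $d\nu$ has rank at least one everywhere, and $\nu$ is unramified at the images of the contracted curves.

We claim that $\nu$ has only finitely many ramification points. Otherwise a general hyperplane section of $X$ through $P$ would contain one. On this smooth non-planar curve the general point $P$ would then be a flex, or lie on the tangent at another point. In characteristic zero the first is impossible. The second contradicts Kaji's theorem [11] that a general tangent of a smooth non-planar curve does not meet the curve again.

Now choose $o$ generally. The map $\rho$ on $\tilde X$ comes from a finite map $\rho:Y\to\mathbb P^c$, namely $\nu$ followed by projection from a general point $\bar o$ of $\mathbb P^{c+1}$. The embedded tangent spaces of $\nu$ sweep out a set of dimension at most $4<c+1$. So $\ker d\rho=\ker d\nu$ at every point.

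We verify (4) after completing at a point of $\rho(\tilde X)$. The fibres of $V^*$ and $\tilde X$ over this point coincide, and both completed rings are products indexed by the connected components of this fibre. If a component is a point, the map on the corresponding factors is surjective because $\tilde X$ is a closed subscheme of $V^*$. If it is a contracted line, the map is surjective because $\rho:Y\to\mathbb P^c$ is unramified at its image.

In the complement of the diagonal of $Y\times Y$ consider the schemes
$$Z'=\{(v,v'):\nu(v)=\nu(v')\}\ \subseteq\ Z=\{(v,v'):\rho(v)=\rho(v')\}.$$
We have $\dim Z'\le1$. We claim that $Z=Z'$ as schemes outside a finite set $\Phi$.

Indeed, the triples $(v,v',z)$ with $\nu(v)\ne\nu(v')$ and $z$ on the line joining these two points form a variety of dimension $5\le c+1$. So $Z\setminus Z'$ is finite. Next, on each one-dimensional component of $Z'$ fix a general point $(v,v')$ before choosing $o$. The two formal branches of $\nu(Y)$ belonging to $v$ and $v'$ are smooth and meet in a Cartier divisor of each. Their union therefore has embedding dimension three, and projection from the general point $\bar o$ embeds it. So $Z=Z'$ near $(v,v')$, which proves the claim.

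Let $x_n$ be a general linear form vanishing at $P$, and put $C=X\cap\{x_n=0\}$. This is a smooth connected curve whose strict transform avoids the contracted lines. Only finitely many points of $Z$ have their first coordinate on $C$; we add them to $\Phi$.

For large $\delta$ take a general $y\in H^0(Y,\mathcal M^\delta)=H^0(\tilde X,\mathcal M^\delta)$. The map $\pi=(\rho,y):Y\to\operatorname{Proj}R$ has the following properties:

- It is unramified, because $\ker d\rho$ is non-zero at only finitely many points and is one-dimensional there.
- It separates every pair in $\Phi$.
- No fibre has three points. The triples of distinct points in a fibre of $\rho$ form a family of dimension at most one, and each imposes two independent conditions on $y$.

The first two properties give (B). Condition (D) holds because $C\subseteq\{x_n=0\}$.

It remains to verify (C). At each point the reduced surface $X_0=\pi(Y)$ is either smooth or formally the union of two smooth branches, belonging to a pair $(v,v')\notin\Phi$. In the second case its complete local ring consists of the pairs of functions on the two branches that agree on their scheme-theoretic intersection. This intersection is a subscheme of $Z$, which equals $Z'$ near $(v,v')$. On $Z'$ the two pull-backs of $x_n/x_i$ agree, for any $1\le i\le n-1$ with $x_i(v)\ne0$.

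Hence $x_n$ descends to a section of $\mathcal O_{X_0}(1)$. For large $t$, the section $x_n^t$ is therefore the restriction of a form $\tau_1\in R$ of degree $t$. Together with the $t$-th powers of the $d-2$ equations of $\Lambda$, it gives (C).

**2.3 Theorem**

Let $V\subseteq\mathbb P^n$ be an irreducible variety of dimension $d\geq 2$ with ideal $I$. Assume that $V$ is nonsingular in codimension one and satisfies one of the conditions (i)–(iv) of the introduction. Then for every $h\ge1$ there is a homogeneous ideal $K\subseteq I^{(h)}$ with
$$\sqrt K=I\qquad\text{and}\qquad\operatorname{depth}S/K\ge2 ,$$
which defines the same scheme as $I^{(h)}$ outside a smooth connected curve in $V$. In particular this holds for every smooth connected variety of dimension at least two and codimension at least four.

Proof: If $V$ lies in a linear space of dimension $d+1$, then $I$ is generated by a regular sequence and we take $K=I^h$. Otherwise the statement follows from lemma 2.2 and proposition 2.1.

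**2.4 Corollary**

Let $V\subseteq\mathbb P^n$ be a normal irreducible variety of dimension at least two and of arbitrary codimension. Regard $\mathbb P^n$ as a hyperplane of $\mathbb P^{n+1}$. Then $V$ has a thickening of depth at least two in $\mathbb P^{n+1}$.

Proof: If $V$ has codimension at most one in $\mathbb P^n$, it is a complete intersection. Otherwise condition (iii) holds in $\mathbb P^{n+1}$.

**2.5 Corollary**

Let $V\subseteq\mathbb P^n_{\mathbb C}$ be smooth and connected, of dimension at least two and codimension at least four, with $H^1(V,\mathcal O_V)\ne0$. Then, with $K$ running through the thickenings of $V$,
$$\max_K\operatorname{depth}S/K=2\qquad\text{and}\qquad\min_K\operatorname{pd}S/K=\operatorname{cd}(S,I)=n-1 .$$

Proof: We have $\operatorname{cd}(S,I)\le n-1$ by the second vanishing theorem. Equality holds because $\operatorname{cd}(S,I)\le n-2$ would force $H^1(V,\mathbb C)=0$ [8, III.7.4]. By Varbaro's theorem [17], $\operatorname{depth}S/K\ge3$ would imply $\operatorname{cd}(S,I)\le n-2$. So every thickening has depth at most two, and theorem 2.3 provides one of depth two. The statement on projective dimension follows from the Auslander–Buchsbaum formula.
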